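\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ex}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newenvironment{pf}{\noindent{\it Proof.}~}{\hfill$\Box$\medskip}

\title{\Large{\bf A SHORT PROOF OF THE BOSONIZATION OF $U_q(\widehat{sl}(M|N))$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given that Kojima's bosonic operators satisfy all Drinfeld relations of
$U_q(\widehat{sl}(M|N))$, the Serre relations included, at every level $k\in{\bf C}$.
The commutation relations of the screening currents follow from the same argument.
\end{abstract}

\section{Introduction}

Free boson realizations reduce questions on infinite-dimensional algebras to calculations with
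vertex operators, and they are a basic tool for correlation functions of solvable models \cite{JM}.
In this article we reprove the two main theorems of Kojima \cite{Koj}: the bosonization of
$U_q(\widehat{sl}(M|N))$ at an arbitrary level, and the relations of its screening currents.
At level one, bosonizations go back to \cite{FJ}, and for this superalgebra to \cite{KSU}.
At a general level the model is the Wakimoto realization \cite{W,FF}. It was deformed for
$sl(2)$ in \cite{M,S}, for $sl(N)$ in \cite{AOS1}, for $sl(2|1)$ in \cite{AOS2,ZG},
for $sl(N|1)$ in \cite{K1,K2}, and for $sl(M|N)$ in \cite{Koj}.
The proofs in \cite{AOS1,Koj} proceed term by term.
In \cite{Koj} the ranges $i<M$, $i=M$, $i>M$ are treated separately, a long appendix lists
commutators of individual terms, and the remaining relations, among them the Serre relations,
are left to the same method.

We arrange the bosons in a triangular array and write each current by one formula for all $i$.
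Consecutive terms of any current then differ by an operator $W$ attached to a $2\times2$ block
of the array, and $W$ is the same whether the block is read by rows or by columns.
This observation determines all exchange factors at once, hence all relations with the Cartan
currents. It also matches the unwanted poles in pairs, so that only scalars have to be compared.
The Serre relations reduce to three products within a single row or column.

Several ideas are borrowed. Our fields $x,y$ extend the quantum $\beta$-$\gamma$ fields of
\cite[Section 5]{AOS1}. Passing from term to term by a root current is the method of
$q$- and $qq$-characters \cite{FR,FJM2,FJM3}, and row and column actions on an array of bosons
occur in the duality of \cite{FJM1}. The replacement of Serre relations by wheel conditions is
known \cite{E,FJMM,T,NT}. We prove what we use, and no result of \cite{Koj} is assumed.

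Section \ref{S2} fixes the Drinfeld relations. Sections \ref{S3} and \ref{S4} state the theorems
on the bosonization and on the screening currents. Section \ref{S5} contains their proofs, and
Section \ref{S6} some remarks. Appendix \ref{AppA} derives the normal ordering rules.
Appendix \ref{AppB} identifies our operators with those of \cite{Koj} and records a few
misprints there.

\section{$U_q(\widehat{sl}(M|N))$}\label{S2}

Let $0<|q|<1$, fix $\log q$, and put $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. We set $n=M+N$ and
\[
\nu_l=1~(l\leq M),\quad \nu_l=-1~(l>M),\quad
\rho_l=\nu_1+\cdots+\nu_l,\quad \rho_0=0,\quad g=\rho_n .
\]
The indices $i,j$ run over $1,\dots,n-1$, and $h,l,m$ over $1,\dots,n$.
The Cartan matrix has $A_{i,i}=\nu_i+\nu_{i+1}$, $A_{i,i+1}=A_{i+1,i}=-\nu_{i+1}$, and zeros elsewhere.

The Drinfeld generators \cite{Y} are $X_r^{\pm,i}$, $H_r^i$ $(r\neq0)$, $H^i$ and a central
element $c$. Only the $X_r^{\pm,M}$ are odd. We write $[X,Y]_a=XY-(-1)^{|X||Y|}aYX$,
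$[X,Y]=[X,Y]_1$, $\delta(z)=\sum_{r\in{\bf Z}}z^r$, and
\begin{equation}\label{gen}
X^{\pm,i}(z)=\sum_{r\in{\bf Z}}X_r^{\pm,i}z^{-r-1},\qquad
\Psi_\pm^i(z)=q^{\pm H^i}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H^i_{\pm r}z^{\mp r}\Big).
\end{equation}
The relations are
\begin{gather}
[H^i,H^j]=[H^i,H_r^j]=0,\qquad [H_r^i,H_s^j]=\frac{[A_{i,j}r]_q[cr]_q}{r}\delta_{r+s,0},\label{D1}\\
[H^i,X^{\pm,j}(z)]=\pm A_{i,j}X^{\pm,j}(z),\qquad
[H_r^i,X^{\pm,j}(z)]=\pm\frac{[A_{i,j}r]_q}{r}q^{\mp c|r|/2}z^rX^{\pm,j}(z),\label{D2}\\
[X^{+,i}(z),X^{-,j}(w)]=\frac{\delta_{i,j}}{(q-q^{-1})zw}
\Big(\delta(q^cw/z)\Psi_+^i(q^{\frac c2}w)-\delta(q^{-c}w/z)\Psi_-^i(q^{-\frac c2}w)\Big),\label{D3}
\end{gather}
together with the following ones for $X^i=X^{\pm,i}$:
\begin{gather}
\begin{gathered}
(z-q^{\pm A_{i,j}}w)X^i(z)X^j(w)=(q^{\pm A_{i,j}}z-w)X^j(w)X^i(z)\quad(A_{i,j}\neq0),\\
[X^i(z),X^j(w)]=0\quad(A_{i,j}=0),
\end{gathered}\label{D4}\\
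[X^i(z_1),[X^i(z_2),X^j(w)]_{q^{-1}}]_q+(z_1\leftrightarrow z_2)=0\quad(|A_{i,j}|=1,~i\neq M),\label{D5}\\
[X^M(z_1),[X^{M+1}(w_1),[X^M(z_2),X^{M-1}(w_2)]_{q^{-1}}]_q]+(z_1\leftrightarrow z_2)=0.\label{D6}
\end{gather}

\section{Bosonization of $U_q(\widehat{sl}(M|N))$}\label{S3}

In this Section $k\in{\bf C}$ is arbitrary and $\kappa=k+g$.

\subsection{Boson}

A {\it box} is a position $(l,m)$, $l\leq m$, in row $l$ and column $m$ of an upper triangular
array. We allow $(m,l)$ as a second name for it. An off-diagonal box is {\it even} or {\it odd}
according as $\epsilon=\nu_l\nu_m$ is $1$ or $-1$. It carries a boson $b$, and if it is even also a
boson $c$. There are further bosons $a^i$. Omitting the name of the box, we have
\begin{gather*}
[a_r^i,a_s^j]=\frac{[\kappa r]_q[A_{i,j}r]_q}{r}\delta_{r+s,0},\quad
[b_r,b_s]=-\epsilon\frac{[r]_q^2}{r}\delta_{r+s,0},\quad
[c_r,c_s]=\frac{[r]_q^2}{r}\delta_{r+s,0},\\
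[a_0^i,Q_a^j]=\kappa A_{i,j},\qquad [b_0,Q_b]=-\epsilon,\qquad [c_0,Q_c]=1 .
\end{gather*}
All else commutes, except that the $e^{\pm Q_b}$ of different odd boxes anticommute.
We work on the sum of the Fock spaces on which every $b_0$ and $c_0$ is an integer.
Normal ordering moves the modes with $r\geq0$ to the right. We use the fields
\[
b_\pm(z)=\pm(q-q^{-1})\sum_{r>0}b_{\pm r}z^{\mp r}\pm b_0\log q,\qquad
b(z|t)=-\sum_{r\neq0}\frac{b_r}{[r]_q}q^{t|r|}z^{-r}+Q_b+b_0\log z,
\]
and define $a^i_\pm(z)$ and $c(z)=c(z|0)$ likewise. In each off-diagonal box we set
\[
x(z|t)=\no{e^{\epsilon b(z|t)}}\,\eta(z),\qquad
y(z|t)=\no{e^{-\epsilon b(z|t)}}\,\zeta(z),\qquad
\theta_\pm(z)=e^{b_\pm(z)},
\]
and call $t$ the {\it type}.\\
$\bullet$~In an even box, $x$ has type $0$, $y$ has type $\pm1$, and
\[
\eta(z)=\no{e^{c(z)}},\qquad \zeta(z)=\frac{\no{e^{-c(q^{-1}z)}}-\no{e^{-c(qz)}}}{q-q^{-1}}.
\]
$\bullet$~In an odd box, $x$ has type $\pm1$, $y$ has type $0$, and $\eta(z)=1$, $\zeta(z)=z$.\\
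$\bullet$~In a diagonal box $(l,l)$ there are no bosons, and we set
\begin{equation}\label{diag}
x=\theta_\pm=1,\qquad y(z|\nu_l)=\frac1{q^{-\nu_l}-q^{\nu_l}},\qquad y(z|-\nu_l)=\frac1{1-q^{2\nu_l}}.
\end{equation}

\subsection{Bosonization}

With $\sigma_l=\rho_l-\nu_l/2$ we define $\cA_\pm^i(z)=e^{a_\pm^i(q^{\pm\kappa/2}z)}$ and
\begin{align*}
e_i^l(z)&=x_{l,i}\big(z|\tfrac{\nu_l-\nu_i}2\big)\,y_{l,i+1}\big(z|\tfrac{\nu_l+\nu_{i+1}}2\big),\qquad
f_i^l(z)=x_{l,i+1}\big(z|\tfrac{\nu_{i+1}-\nu_l}2\big)\,y_{l,i}\big(z|-\tfrac{\nu_l+\nu_i}2\big),\\
K_{i,\pm}^l(z)&=\theta_\pm^{l,i+1}(q^{\pm(\sigma_l-\nu_{i+1}/2)}z)^{\nu_{i+1}}\,
\theta_\pm^{l,i}(q^{\pm(\sigma_l+\nu_i/2)}z)^{-\nu_i}.
\end{align*}
These operators lie in row $l$ if $l\leq i$, and in column $l$ if $l>i$. For $l\leq i<m$ we put
\begin{align*}
E_i^l(z)&=e_i^l(q^{\rho_{l-1}}z)\prod_{h<l}K^h_{i,+}(z),\\
F_i^l(z)&=P_i(z)\prod_{l<h\leq i}K^h_{i,-}(q^{-k}z)\cdot f_i^l(q^{-k-\rho_l}z),\qquad
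P_i(z)=\cA^i_-(z)\prod_{h>i}K^h_{i,-}(q^{-k}z)^{-1},\\
G_i^m(z)&=e_i^m(q^{k+\rho_{m-1}}z)\prod_{h\geq m}K^h_{i,+}(q^kz)^{-1}\cdot\cA^i_+(z).
\end{align*}
Choose nonzero constants $\tau_{l,m}$ $(l<m)$ and put $\tau_{l,l}=1$. The currents are
\begin{align}
\Psi^i_\pm(q^{\pm\frac k2}z)&=\cA^i_\pm(z)\prod_{h\leq i}K^h_{i,\pm}(q^{\pm k}z)
\prod_{h>i}K^h_{i,\pm}(q^{\pm k}z)^{-1},\label{Psi}\\
X^{+,i}(z)&=\frac1z\sum_{l\leq i}\frac{\tau_{l,i}}{\tau_{l,i+1}}E_i^l(z),\label{Xp}\\
X^{-,i}(z)&=\frac{\nu_i}z\sum_{l\leq i}\frac{\tau_{l,i+1}}{\tau_{l,i}}F_i^l(z)
-\frac{\nu_{i+1}}z\sum_{m>i}\frac{\tau_{i,m}}{\tau_{i+1,m}}G_i^m(z).\label{Xm}
\end{align}
The operators $H^i,H^i_r$ are the linear combinations of modes read off from (\ref{gen}) and (\ref{Psi}).
By Appendix \ref{AppB} these are Kojima's operators, the $\tau_{l,m}$ being equivalent to his
parameters $c_{i,j}$. The first main theorem is \cite[Theorem 3.1]{Koj}.

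\begin{thm}\label{T1}
For every $k\in{\bf C}$, the operators (\ref{Psi})--(\ref{Xm}) satisfy the relations
(\ref{D1})--(\ref{D6}) with $c=k$.
\end{thm}

\section{Screening operator}\label{S4}

Whenever screening currents are mentioned we assume $[\kappa r]_q\neq0$ for all $r>0$.
This is needed to define them, and for real $k$ it means $k\neq-g$. We set
\[
s_i(z)=\no{\exp\Big(\sum_{r\neq0}\frac{a^i_r}{[\kappa r]_q}q^{-\kappa|r|/2}z^{-r}
-\frac{Q_a^i+a_0^i\log z}{\kappa}\Big)},
\]
and define $\tilde s_i(z)$ by the same formula with $q^{\kappa|r|/2}$ in place of $q^{-\kappa|r|/2}$.
As usual, the power $z^{-a_0^i/\kappa}$ is carried along as an overall factor and is evaluated on
the support of any delta function that multiplies it. The screening currents are
\[
S_i(z)=\frac1z\sum_{m>i}\frac{\tau_{i+1,m}}{\tau_{i,m}}T_i^m(z),\qquad
T_i^m(z)=s_i(z)\prod_{h>m}K^h_{i,-}(q^gz)\cdot f_i^m(q^{g-\rho_m}z).
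\]
The second main theorem is \cite[Theorem 4.1]{Koj}.

\begin{thm}\label{T2}
We have $[S_i(z),H^j]=[S_i(z),H_r^j]=[S_i(z),X^{+,j}(w)]=0$ and
\[
[S_i(z),X^{-,j}(w)]=\frac{\delta_{i,j}}{(q-q^{-1})zw}
\big(\delta(q^\kappa w/z)-\delta(q^{-\kappa}w/z)\big)\,\tilde s_i(w).
\]
\end{thm}

The right side is a total $q^\kappa$-difference in $z$. Hence the Jackson integral of $S_i(z)$
with base $q^{2\kappa}$ commutes with the algebra whenever it converges.

\section{Proof of main results}\label{S5}

Conjugation by $\tau^{-b_0}$ multiplies $x$ by $\tau$ and $y$ by $\tau^{-1}$ in one box and fixes
all other fields. So we may take all $\tau_{l,m}=1$. We write $E_i=\sum_lE_i^l$, and similarly
$F_i,G_i,T_i$.

Matrix elements of a product $U(z)V(w)$ are expansions in $w/z$ of rational functions, and
$\simeq$ denotes equality of these functions. A product is {\it regular} if its matrix elements are
Laurent polynomials, and $\sim$ denotes equality up to regular terms. If
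$U(z)V(w)\simeq(-1)^{|U||V|}V(w)U(z)$, then
\begin{equation}\label{delta}
U(z)V(w)\sim\sum_\lambda\frac{R_\lambda(w)}{1-\lambda w/z}
\quad\Longrightarrow\quad [U(z),V(w)]=\sum_\lambda\delta(\lambda w/z)R_\lambda(w).
\end{equation}
We call $R_\lambda$ the residue. We need the functions
\[
\varphi_d(u)=\frac{q^du-1}{u-q^d}=\varphi_{-d}(u)^{-1},\qquad
\chi_d(u)=\varphi_d(q^du)=\frac{q^du-q^{-d}}{u-1},
\]
and the two expansions
\begin{equation}\label{log}
\log\varphi_d(u)=\pm\Big(d\log q+(q-q^{-1})\sum_{r>0}\frac{[dr]_q}{r}u^{\mp r}\Big).
\end{equation}
The following rules are checked in Appendix \ref{AppA}.

\begin{lem}\label{box}
In an off-diagonal box we have, for $d=\pm1$:\\
{\rm(i)} Reversing the product $\theta_+(z)^dx(w|t)$ or $x(z|t)\theta_-(w)^d$ produces the factor
$\varphi_{-d}(q^{-t}z/w)$, and $\theta_-^dx=q^d\no{\theta_-^dx}$. For $y$ these factors are inverted.\\
{\rm(ii)} The products $x(z|t)x(w|t')$ and $y(z|t)y(w|-t)$ are regular. In an odd box $x(z|t)x(w|t)$
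vanishes at $z=q^{2t}w$. The product $y(z|t)y(w|t)$ vanishes at $z=w$; in an even box it has one
pole, which is simple and lies at $z=q^{2t}w$.\\
{\rm(iii)} Put $p=q^{t-t'}$ and $\Theta_\pm=\theta_\pm(q^{\mp t}z)^{t+t'}$. There is a regular $N(z,w)$ with
\[
y(z|t')x(w|t)=\frac{N(z,w)}{1-pw/z},\qquad x(w|t)y(z|t')=\frac{\epsilon N(z,w)}{p-w/z},\qquad
N(z,p^{\mp1}z)=\Theta_\pm .
\]
\end{lem}

\subsection{Exchange factors}

The {\it exponent} of one of our terms is the combination of $a$- and $b$-fields that is
exponentiated in it. We write $\doteq$ for equality of exponents, so that products and quotients in
such formulae stand for sums and differences. By Appendix \ref{AppA}, any two terms satisfy
\[
U(z)V(w)\simeq(-1)^{|U||V|}\ex UV(z/w)\,V(w)U(z).
\]
The {\it exchange factor} $\ex UV(u)$ depends only on the two exponents and is multiplicative in each.
It is determined by the following values, the first for two fields of the same box:
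\begin{equation}\label{basic}
\ex{e^{b(\cdot|t)}}{e^{b(\cdot|t')}}=\varphi_{\epsilon(t+t')}(u),\quad
\ex{\cA_+^i}{\cA_-^j}=\frac{\varphi_{A_{i,j}}(q^{2\kappa}u)}{\varphi_{A_{i,j}}(u)},\quad
\ex{s_i}{\cA_\pm^j}=\varphi_{-A_{i,j}}(q^{\mp\kappa}u).
\end{equation}
For operators in the same row, or in the same column, this gives
\begin{equation}\label{line}
\ex{e_i^l}{e_j^l}=\varphi_{A_{i,j}},\qquad \ex{f_i^l}{f_j^l}=\varphi_{-A_{i,j}},\qquad \ex{e_i^l}{f_j^l}=1,
\end{equation}
unless they share a diagonal box in which one of them has its $y$. Indeed, for $j=i$ the two common boxes
give $\varphi_{\nu_i-\nu_l}\varphi_{\nu_{i+1}+\nu_l}=\varphi_{A_{i,i}}$, its inverse, and
$\varphi_{\nu_l}\varphi_{-\nu_l}$, respectively. For $j=i\pm1$ there is one common box, in which the
types add up to $\nu_l$, $-\nu_l$ and $0$, respectively.

Comparing exponents in Lemma \ref{box}(iii), box by box, we find
\begin{equation}\label{K}
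K^l_{i,\pm}(z)\doteq e_i^l(q^{\pm\rho_{l-1}}z)\,f_i^l(q^{\pm\rho_l}z).
\end{equation}
For $l\neq m$ and $l,m<n$ we put $W_{l,m}(z)\doteq f_m^l(z)e_m^{l+1}(z)$, that is,
\[
W_{l,m}\doteq y_{l,m}\big(\cdot|-\tfrac{\nu_l+\nu_m}2\big)\,
x_{l,m+1}\big(\cdot|\tfrac{\nu_{m+1}-\nu_l}2\big)\,
x_{l+1,m}\big(\cdot|\tfrac{\nu_{l+1}-\nu_m}2\big)\,
y_{l+1,m+1}\big(\cdot|\tfrac{\nu_{l+1}+\nu_{m+1}}2\big).
\]
This expression is symmetric, so $W_{l,m}\doteq W_{m,l}$. By (\ref{K}),
\begin{equation}\label{ratio}
\begin{aligned}
E_i^{l+1}/E_i^l&\doteq W_{l,i}(q^{\rho_l}z),& F_i^l/F_i^{l+1}&\doteq W_{l,i}(q^{-k-\rho_l}z),\\
G_i^{m+1}/G_i^m&\doteq W_{m,i}(q^{k+\rho_m}z),& T_i^m/T_i^{m+1}&\doteq W_{m,i}(q^{g-\rho_m}z).
\end{aligned}
\end{equation}

\begin{prop}\label{exch}
Let $A=A_{i,j}$. For any terms of the indicated sums, with $U,V\in\{F,G\}$ and $\varepsilon=\pm$,
\begin{gather*}
\ex{E_i}{E_j}=\varphi_A,\qquad \ex{U_i}{V_j}=\varphi_{-A},\qquad \ex{E_i}{V_j}=1,\\
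\ex{\Psi^i_\varepsilon}{X^{\pm,j}}=\varphi_{\pm A}(q^{\pm\varepsilon k/2}u),\qquad
\ex{\Psi_+^i}{\Psi_-^j}=\varphi_A(q^ku)/\varphi_A(q^{-k}u),\\
\ex{T_i}{E_j}=\ex{T_i}{V_j}=\ex{T_i}{\Psi^j_\varepsilon}=1 .
\end{gather*}
\end{prop}

\begin{pf}
For $l<m$, $W_{l,m}$ is an $f$ in row $l$ times an $e$ in row $l+1$. By (\ref{line}) it has exchange
factor $1$ with every $W$ and with the operators $e_i^1$ of the top row. Read as $W_{m,l}$, it is an
$f$ in column $m$ times an $e$ in column $m+1$, so it has exchange factor $1$ with the operators $f_i^n$
of the last column. Also $\ex{e_i^1}{f_j^n}=1$, since the only possible common box is $(1,n)$, where
the types are opposite.

Put $\Gamma^i_\pm(z)\doteq\cA^i_\pm(z)/f_i^n(q^{\pm\kappa}z)$, and write $\equiv$ for $\doteq$ up to
factors $W^{\pm1}$. From (\ref{K}) and $f_i^i\doteq e_i^{i+1}$ we obtain
\[
E_i^l\equiv e_i^1,\quad F_i^l\equiv\Gamma^i_-,\quad G_i^m\equiv\Gamma^i_+,\quad T_i^m\equiv s_if_i^n,\quad
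\Psi^i_\pm(q^{\pm\frac k2}z)\equiv e_i^1(q^{\pm k}z)\Gamma^i_\pm(z).
\]
By the first paragraph, exchange factors may be computed from the right sides.
Finally, (\ref{basic}) and (\ref{line}) give $\ex{\Gamma^i_\varepsilon}{\Gamma^j_{\varepsilon'}}=\varphi_{-A}$
for all signs, and $\ex{s_if_i^n}{\Gamma^j_\pm}=1$.
\end{pf}

\subsection{Poles}

\begin{prop}\label{poles}
The products $F_iG_j$ and $T_jE_i$ are regular for all $i,j$. The products $F_iE_j$, $E_iG_j$, $T_iG_j$,
$F_iT_j$ are regular for $i\neq j$. With $C=\nu_{i+1}/(q-q^{-1})$ we have
\begin{align}
F_i(w)E_i(z)&\sim\frac{C\,\Psi_-^i(q^{-k/2}w)}{1-q^kz/w},&
E_i(z)G_i(w)&\sim\frac{-C\,\Psi_+^i(q^{k/2}w)}{1-q^kw/z},\label{p1}\\
F_i(w)T_i(z)&\sim\frac{C\,\tilde s_i(w)}{1-q^\kappa z/w},&
T_i(z)G_i(w)&\sim\frac{-C\,\tilde s_i(w)}{1-q^\kappa w/z}.\label{p2}
\end{align}
\end{prop}

\begin{pf}
We shall use that
\begin{equation}\label{st}
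s_i(q^\kappa w)\cA^i_+(w)=q^{-A_{i,i}}\cA^i_-(w)s_i(q^{-\kappa}w)=\tilde s_i(w),
\end{equation}
as one sees by comparing modes.

\medskip\noindent{\bf Parallel currents.}
In $FE$ and $TG$ all $\theta_-$ stand on the left and all $\theta_+$ on the right. So poles come only
from a product $f_i^le_j^l$, and by Lemma \ref{box}(ii) only for $i=j$. By Lemma \ref{box}(iii) in the
boxes $(l,i)$ and $(l,i+1)$,
\begin{align*}
f_i^l(w)e_i^l(z)&=\frac{N_{l,i}(w,z)}{1-q^{\nu_l}z/w}\cdot\frac{\nu_l\nu_{i+1}N_{l,i+1}(z,w)}{q^{-\nu_l}-w/z}\\
&\sim C\Big(\frac{K^l_{i,-}(q^{\rho_{l-1}}z)}{1-q^{-\nu_l}z/w}
-\frac{K^l_{i,+}(q^{-\rho_{l-1}}z)}{1-q^{\nu_l}z/w}\Big).
\end{align*}
If one of the boxes is diagonal, its fraction is replaced by the constant (\ref{diag}). This constant
is the value of that fraction, with $N=1$, at the pole of the other one. So the formula persists, without the
$K_+$ term for $l=i$ and without the $K_-$ term for $l=i+1$. Therefore
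$F_i^l(w)E_i^l(z)\sim C(Z_{l-1}-Z_l)$ and $T_i^m(z)G_i^m(w)\sim C(Z'_{m-1}-Z'_m)$, where $Z_i=Z_i'=0$ and otherwise
\begin{align*}
Z_l&=\frac{P_i(w)\prod_{l<h\leq i}K^h_{i,-}(q^{-k}w)\prod_{h\leq l}K^h_{i,+}(z)}{1-q^{k+2\rho_l}z/w},\\
Z'_m&=\frac{s_i(z)\prod_{h>m}K^h_{i,-}(q^gz)\prod_{h>m}K^h_{i,+}(q^kw)^{-1}\cA^i_+(w)}{1-q^{k-g+2\rho_m}w/z}.
\end{align*}
The sums telescope to $CZ_0$ and $-CZ'_n$. This proves the assertions on $FE$ and $TG$.

\medskip\noindent{\bf Crossing currents.}
Pair a row term $E_i^l$ or $F_i^l$ with a column term $G_j^m$ or $T_j^m$. We claim that a pole requires
$l\in\{j,j+1\}$ and $m\in\{i,i+1\}$. For $FG$ and $TE$ this is clear, since the $\theta$'s again stand
on the outside. In the other two cases the exchange factor is $1$, so either order may be used.
The term $E_i^l$ involves only the columns $i,i+1$, and $G_j^m$ only the rows $j,j+1$. Hence $EG$ is regular if
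$m\neq i,i+1$, and $GE$ is regular if $l\neq j,j+1$. The term $T_j^m$ involves only the rows $j,j+1$ and
the columns $\geq m$, so $FT$ is regular if $l\neq j,j+1$ or $m>i+1$. If $m<i$, then $A_{i,j}=0$ and
$F_i^l$ avoids column $m$, so $TF$ is regular.

Since $l\leq i$ and $m>j$, nothing is left for $j>i$. For $j=i$ only $(l,m)=(i,i+1)$ is left, and the two
terms meet in the box $(i,i+1)$. There $FG$ and $TE$ are regular by Lemma \ref{box}(ii).
Lemma \ref{box}(iii) applies to $EG$ with $p=q^{-\nu_i}$ and to $FT$ with $p=q^{\nu_{i+1}}$.
With (\ref{diag}) and (\ref{st}) it gives the two remaining formulae in (\ref{p1}) and (\ref{p2}).

Let $j<i$. Number the boxes $(j,i),(j,i+1),(j+1,i),(j+1,i+1)$ by $1,2,3,4$; only box $3$ can be diagonal.
Put $\alpha=\nu_j$, $\alpha'=\nu_{j+1}$, $\beta=\nu_i$, $\beta'=\nu_{i+1}$. Rescale the variables so that
the ratio (\ref{ratio}) is $W_{j,i}(z)$ for the two row terms and $W_{j,i}(w)$ for the two column terms.
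Dropping lower indices, the terms contain the following factors, each at the argument shown:
\[
\begin{array}{llll}
E^j:~x_1y_2(q^{-\alpha}z),& E^{j+1}:~x_3y_4(z),& F^j:~x_2y_1(z),& F^{j+1}:~x_4y_3(q^{-\alpha'}z),\\[2pt]
G^i:~x_1y_3(q^{-\beta}w),& G^{i+1}:~x_2y_4(w),& T^i:~x_3y_1(w),& T^{i+1}:~x_4y_2(q^{-\beta'}w).
\end{array}
\]
The $\theta$'s that will matter are $\theta_{4,-}^{\beta'}\theta_{3,-}^{-\beta}$ in $F^j$, and
\[
\theta_{2,+}(q^{-\frac{\alpha+\beta'}2}z)^{\beta'}\theta_{1,+}(q^{\frac{\beta-\alpha}2}z)^{-\beta}
\text{ in }E^{j+1},\qquad
\theta_{4,-}(q^{\frac{\alpha'-\beta'}2}w)^{\alpha'}\theta_{2,-}(q^{-\frac{\alpha+\beta'}2}w)^{-\alpha}
\text{ in }T^i .
\]
Let $u=x_By_Q$ and $v=x_Qy_D$ involve three distinct boxes and have arguments $z_u,z_v$. Suppose that they are
not both odd, which holds here because $i\neq j$. Then Lemma \ref{box}(iii) in the box $Q$ reads
\begin{equation}\label{hop}
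uv=\frac{x_By_D\,N(z_u,z_v)}{1-pz_v/z_u},\qquad vu=\frac{x_By_D\,N(z_u,z_v)}{p-z_v/z_u}.
\end{equation}
Thus the residue of $uv$ has scalar coefficient $1$, and that of $vu$ has $-p^{-1}$. At the pole of the opposite
order, $uv$ has coefficient $(1-p^2)^{-1}$ and $vu$ has $(p-p^{-1})^{-1}$. For diagonal $Q$ there is no
pole, and the last two values are the constants (\ref{diag}).

In each case below, two of the four products have a simple pole at $z=w$ and there are no other poles.
{\it The two residues have the same exponent by (\ref{ratio}).} We compare what remains after normal ordering.

\smallskip\noindent
$\bullet$~{\it The product $FG$.} By Lemma \ref{box}(ii), $F^jG^{i+1}$ and $F^{j+1}G^i$ are regular.
The product $F^jG^i$ is of the form $uv$ with $Q=1$, $p=q^\beta$, and ordering $\theta_{3,-}^{-\beta}y_3$ gives $q^\beta$.
The product $F^{j+1}G^{i+1}$ is $vu$ with $Q=4$, $p=q^{-\alpha'}$. So we must compare
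$q^\beta\zeta_3(q^{-\beta}z)$ with $-q^{\alpha'}\zeta_3(q^{-\alpha'}z)$. These cancel, because $\beta=\alpha'$ if
box $3$ is even and $\zeta_3(z)=z$ if it is odd. If box $3$ is diagonal we get
$y_3(\cdot|\beta)-q^\beta y_3(\cdot|-\beta)$, which is $0$ by (\ref{diag}).

\smallskip\noindent
$\bullet$~{\it The product $TE$.} This is the previous calculation with rows and columns interchanged.
Box $3$ now enters only through the common factor $x_3$.

\smallskip\noindent
$\bullet$~{\it The product $EG$.} Clearly $E^jG^i$ is regular. In $E^{j+1}G^{i+1}$, moving $\theta_{2,+}$ past $x_2$ gives
$\chi_{-\beta'}(z/w)$, whose product with $y_4y_4$ is regular by Lemma \ref{box}(ii).
The product $E^jG^{i+1}$ is $uv$ with $Q=2$, $p=q^{-\alpha}$, and has coefficient $1$.
In $E^{j+1}G^i$, moving $\theta_{1,+}$ past $x_1$ gives $\chi_\beta(z/w)$ times $vu$ with $Q=3$, $p=q^{-\beta}$.
The zero of $\chi_\beta$ removes the pole of $vu$, and its pole has coefficient
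$(q^\beta-q^{-\beta})/(p-p^{-1})=-1$. The surviving factors $\eta_1$ agree, since $\alpha=\beta$ if box $1$ is even.

\smallskip\noindent
$\bullet$~{\it The product $FT$.} We leave the common factor $P_i$ in front. Clearly $F^{j+1}T^{i+1}$ is regular.
So is $F^jT^i$, which contains $\chi_\alpha(z/w)y_1y_1$. The product $F^jT^{i+1}$ is $vu$ with $Q=2$, $p=q^{\beta'}$;
after ordering $\theta_{4,-}^{\beta'}x_4$ its coefficient is $-1$. The product $F^{j+1}T^i$ is
$\chi_{-\alpha'}(z/w)$ times $uv$ with $Q=3$, $p=q^{\alpha'}$. Again the zero removes the pole of $uv$. After ordering
$\theta_{4,-}^{\alpha'}x_4$ the coefficient is $q^{\alpha'}(q^{-\alpha'}-q^{\alpha'})/(1-p^2)=1$.
The factors $\eta_4$ agree, since $\alpha'=\beta'$ if box $4$ is even.
\end{pf}

\subsection{Serre relations}

Fix a sign $\pm$, and let $(V_i)$ be a family of currents satisfying (\ref{D4}) with this sign; some $V_i$ may be zero.
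For a product $V_{i_1}(z_1)\cdots V_{i_s}(z_s)$ put $\ell_{ab}=z_a-q^{\pm A_{i_a,i_b}}z_b$ if
$A_{i_a,i_b}\neq0$, and $\ell_{ab}=1$ otherwise. By (\ref{D4}) the {\it numerator}
\[
\cN=\prod_{a<b}\ell_{ab}\cdot V_{i_1}(z_1)\cdots V_{i_s}(z_s)
\]
is independent of the order of the factors, up to sign. It is regular, since any factor can be moved to either end.
For the products in (\ref{D5}) and (\ref{D6}), the pairs with $\ell_{ab}\neq1$ form a triangle and a square,
respectively, and the $A_{i_a,i_b}$ around this polygon add up to $0$. For each of its two orientations, the equations
$\ell_{ab}=0$ along the arrows $a\to b$ define a line, called a {\it wheel}. The two wheels are interchanged by swapping
the two variables with the same index, and also by changing the sign $\pm$.
We call the family {\it admissible} if these numerators vanish on the wheels.

The next two lemmas are known in substance \cite{E,FJMM,T,NT}.

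\begin{lem}\label{serre}
An admissible family satisfies (\ref{D5}) and (\ref{D6}).
\end{lem}

\begin{pf}
First we check the relations for rational functions. For (\ref{D5}) put $p=q^{\pm\nu_i}$ and
$\gamma_a=(z_a-pw)/(pz_a-w)$. The left side is $\simeq$ the symmetrization of
\[
(\gamma_1\gamma_2-[2]_q\gamma_1+1)V_j(w)V_i(z_1)V_i(z_2)
=\frac{(p^{-1}-p)w\,(z_1-p^2z_2)}{(pz_1-w)(pz_2-w)}V_j(w)V_i(z_1)V_i(z_2).
\]
This expression is skew by (\ref{D4}). For (\ref{D6}) put $\gamma_a=\varphi_{\mp1}(z_a/w_2)$ and
$\gamma'_a=\varphi_{\pm1}(z_a/w_1)$. We get the symmetrization of
\[
(\gamma_2-q^{-1})(1-q\gamma'_2)(\gamma_1\gamma'_1-1)\,V_{M+1}(w_1)V_{M-1}(w_2)V_M(z_1)V_M(z_2).
\]
The quotient $(\gamma_a-q^{-1})(1-q\gamma'_a)/(\gamma_a\gamma'_a-1)$ equals $(q-q^{-1})w_2/(w_1-w_2)$ for the
upper sign and $(q-q^{-1})w_1/(w_2-w_1)$ for the lower one. So the coefficient is symmetric, and the expression is skew.

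For an order $\pi$ of the variables, let $D_\pi$ be the product of the $\ell_{ab}$ with $a$ before $b$, and let
$\iota_\pi$ denote expansion in this order. The left side of either relation is $\cN\Delta$, where
$\Delta=\sum_\pi c_\pi\,\iota_\pi(1/D_\pi)$ with constants $c_\pi$. We have just shown $\sum_\pi c_\pi/D_\pi=0$.
For any order $\omega$, the denominator of $D_\omega/D_\pi$ contains only pairs that $\pi$ orders oppositely to $\omega$.
Hence all terms of $D_\omega\Delta$ are expanded in one order, the reverse of $\omega$, and so $D_\omega\Delta=0$.

It remains to show that the matrix elements of $\cN$ lie in the ideal generated by the $D_\omega$ in the ring of
Laurent polynomials. This can be checked locally at each point of $({\bf C}^*)^s$. Draw an arrow $a\to b$ when
$\ell_{ab}$ vanishes at the point. As $q$ is not a root of unity, no edge gets two arrows. If there is no
directed cycle, some order $\omega$ makes all arrows point backwards, and then $D_\omega$ is a unit.
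Otherwise the point lies on a wheel. For each of its arrows $a\to b$ there is an order $\omega$ in which
only this arrow points forwards, and then $D_\omega$ is a unit times $\ell_{ab}$.
These linear forms generate the ideal of the wheel, on which $\cN$ vanishes.
\end{pf}

\begin{lem}\label{sum}
Let $(U_i)$ and $(V_i)$ be admissible with the same sign. If all $U_i(z)V_j(w)$ are regular, with exchange factor
$\varphi_{\pm A_{i,j}}$, then $(U_i+V_i)$ is admissible.
\end{lem}

\begin{pf}
The hypothesis gives (\ref{D4}) for mixed products. Expand the numerator of $U+V$. In a mixed summand, each wheel has an
arrow $a\to b$ from a $U$ to a $V$. Reorder so that $U(z_a)V(z_b)$ are adjacent. This pair is regular, so the
summand vanishes where $\ell_{ab}=0$.
\end{pf}

\begin{lem}\label{one}
For a fixed upper index, the family $(E_i^l)_i$ is admissible with sign $+$, and the families $(F_i^l)_i$ and
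$(G_i^m)_i$ are admissible with sign $-$.
\end{lem}

\begin{pf}
$\bullet$~{\it The operators $e_i=x_iy_{i+1}$ of one row or column.} Let $\lambda=\nu_l$ be the sign of this row or
column, and suppose for the moment that no $y$ is diagonal. By (\ref{line}), relation (\ref{D4}) holds once
$\ell_{12}e_i(z_1)e_j(z_2)$ is regular. For $j=i\pm1$ this is Lemma \ref{box}(iii), with $p=q^{A_{i,j}}$.
For $j=i$ the only possible pole is $z_1=q^{2\lambda}z_2$, and it occurs when $\nu_{i+1}=\lambda$.
If $\nu_i=\lambda$, it is cancelled by $\ell_{12}$. If not, it is cancelled by the zero of $x_ix_i$.

It suffices to treat one wheel for each numerator. We take the orders
\[
e_i\cdot(e_ie_{i+1}),\qquad e_i\cdot(e_{i-1}e_i),\qquad e_i\cdot(e_{i-1}e_ie_{i+1}),
\]
and the wheel oriented from left to right. By Lemma \ref{box}(iii), on this wheel the factors $\ell_{ab}$ inside the
bracket turn it into $x_iy_{i+2}$, $x_{i-1}y_{i+1}$ and $x_{i-1}y_{i+2}$, respectively, times $\theta_+$'s.
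Multiplication by $e_i$ on the left produces no pole, except that of $y_{i+1}y_{i+1}$ in the second case, which
$\ell_{13}$ cancels. The factor $\ell_{12}$ has not been used, and it vanishes on the wheel. So $(e_i)$ is admissible with sign $+$.

\smallskip\noindent
$\bullet$~{\it The operators $f_i$.} Reversing the order of the boxes and replacing every $\nu$ by $-\nu$ turns the $f$'s into
$e$'s and $A$ into $-A$. So $(f_i)$ is admissible with sign $-$.

\smallskip\noindent
$\bullet$~{\it The factors $K$.} In $E_i^l$ they lie outside row $l$ and play no role.
In a product of terms $F^l$, move all $\theta_-$ to the left. Only $F_l^l(w)$ has any in row $l$. On passing $F_i^l(z)$
they give $\chi_{\nu_l}(q^{\rho_i-\rho_l}z/w)^{-1}$ from $x$ and the inverse factor from $y$.
In a product of terms $G^m$, move the $K^m$ to the right. By (\ref{K}) and (\ref{line}) each step gives
$\varphi_{-A_{i,j}}(z/w)$, which converts the $\ell_{ab}$ of sign $-$ into a constant multiple of the $\ell_{ab}$ of sign $+$.
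Thus the numerators are those of the $f$'s or the $e$'s, multiplied by constants, $\theta$'s and $\cA$'s.

The one exception is a pair of terms with the same diagonal $y$, of type $t$. The contribution $\chi_{-t}(z/w)$ of that $y$
is then missing, so we get an extra factor proportional to $(z-w)/(z-q^{2t}w)$. This has the zero and the pole of
$y(z|t)y(w|t)$ in an even box, and nothing else about the last box was used above. The exchange factors are
still the correct ones by Proposition \ref{exch}. So the argument applies unchanged.
\end{pf}

\subsection{Proof of Theorem \ref{T1}}

$\bullet$~Since $\log\Psi^i_\pm(z)$ is linear in the modes, its commutator with an exponent is the logarithm of the exchange
factor. Expanding the second line of Proposition \ref{exch} by (\ref{log}) gives (\ref{D1}) and (\ref{D2}).
For $H^i$ we also use that it changes by an integer under each term and that $q$ is not a root of unity.\\
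$\bullet$~We have $zX^{+,i}(z)=E_i(z)$, $zX^{-,i}(z)=\nu_iF_i(z)-\nu_{i+1}G_i(z)$ and
$[E_i,F_i]=-\nu_i\nu_{i+1}[F_i,E_i]$. So (\ref{D3}) follows from Propositions \ref{exch} and \ref{poles} by (\ref{delta}).\\
$\bullet$~The products $E_i^lE_j^{l'}$ $(l<l')$ and $G_i^mG_j^{m'}$ $(m>m')$ are regular, because the second factor has only
$\theta_+$'s in the boxes occupied by the first. The product $F_i^lF_j^{l'}$ $(l<l')$ is regular, because the second factor avoids
row $l$. By Lemmas \ref{one} and \ref{sum}, the families $(E_i)$, $(F_i)$ and $(G_i)$ are admissible.
Since $F_iG_j$ is regular, $(\nu_iF_i-\nu_{i+1}G_i)$ is admissible too. This gives (\ref{D4}), and Lemma \ref{serre} gives
(\ref{D5}) and (\ref{D6}).\hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

By Proposition \ref{exch}, $T_i$ has exchange factor $1$ with $\Psi^j_\pm$, $E_j$, $F_j$ and $G_j$.
As above, it therefore commutes with $H^j$ and $H^j_r$. The other commutators follow from Proposition \ref{poles}
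by (\ref{delta}), using $[T_i,F_i]=-\nu_i\nu_{i+1}[F_i,T_i]$.\hfill$\Box$

\section{Concluding remarks}\label{S6}

The proof of Theorem \ref{T1} never divides by $k+g$ and never inverts the Cartan matrix. So the critical level and the
case $M=N$ need no separate treatment. Nothing requires $N\geq1$ either, and for $N=0$ we obtain a proof of the
realization of \cite{AOS1}. We have not considered the vertex operators proposed in \cite[Section 6]{Koj}.

\appendix

\section{Normal ordering rules}\label{AppA}

For $d,d'=\pm1$ the commutation relations give
\begin{align*}
\no{e^{db(z|t)}}\,\no{e^{d'b(w|t')}}&=(z-q^{t+t'}w)^{-\epsilon dd'}\,\no{e^{db(z|t)+d'b(w|t')}},\\
\no{e^{dc(z)}}\,\no{e^{d'c(w)}}&=(z-w)^{dd'}\,\no{e^{dc(z)+d'c(w)}}.
\end{align*}
Comparing modes, we have
\begin{equation}\label{bb}
b(z|t)=b(q^tz|0)-tb_+(z)=b(q^{-t}z|0)-tb_-(z)\qquad(t=\pm1).
\end{equation}
$\bullet$~{\it Exchange factors.} Interchanging two $b$-exponentials gives $-\varphi_{\epsilon(t+t')}(z/w)^{dd'}$.
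In an even box the sign is cancelled by the one from $\eta$ and $\zeta$. In the odd boxes it combines with the
anticommutation of different boxes to give $(-1)^{|U||V|}$. The $\theta_\pm$ are covered by (\ref{bb}).
The other two values in (\ref{basic}) follow from the commutators of the $a^i$ and (\ref{log}).\\
$\bullet$~{\it Lemma \ref{box}(i).} By (\ref{bb}), both reversals give the $d$-th power of
$\varphi_t(qu)/\varphi_{t+1}(u)=\varphi_{-1}(q^{-t}u)$. The constant $q^d$ comes from $[b_0,\epsilon Q_b]=-1$.\\
$\bullet$~{\it Lemma \ref{box}(ii).} In an odd box $xx$ and $yy$ have the contraction $z-q^{t+t'}w$.
In an even box $xx$ has the contraction $1$, while $yy$ contains $\zeta(z)\zeta(w)/(z-q^{t+t'}w)$.
Here $\zeta(z)\zeta(w)$ is regular and skew, so it vanishes at $z=w$.\\
$\bullet$~{\it Lemma \ref{box}(iii).} The contractions give both formulae, with $N=\no{e^{b(z|0)-b(w|t)}}$ in an odd box and
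\[
N=\frac{(q^{t'}z-w)V_--(q^{-t'}z-w)V_+}{(q^{t'}-q^{-t'})z},\qquad
V_\pm=\no{e^{-b(z|t')+b(w|0)-c(q^{\pm t'}z)+c(w)}},
\]
in an even box. The values at $w=p^{\mp1}z$ follow from (\ref{bb}).

\section{Comparison with Kojima's formulae}\label{AppB}

We refer to the arXiv version of \cite{Koj}, and read it with one convention and four corrections.
The convention is that two odd exponentials in one term are multiplied in the order in which they are printed,
rather than sorted by their indices. This is the reading under which the commutators in \cite[Section 5.1]{Koj} hold.
The corrections are the following.\\
$\bullet$~In the formulae defining $\Psi^i_\pm$ there, the left sides should be $\Psi^i_\pm(z)$, as in (\ref{gen}) and \cite{AOS1}.
With the printed shift, (\ref{D3}) is incompatible with (\ref{D1}) and (\ref{D2}).\\
$\bullet$~The zero mode $H_0^i$ there is $2\log q/(q-q^{-1})$ times $H^i$, again as in \cite{AOS1}.\\
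$\bullet$~In $F^{3,\pm}_{i,j}$ with $i>M$, the last sum starts at $l=j$, as in \cite[Appendix C]{Koj}, and not at $l=j+1$.\\
$\bullet$~The exponential on the right side of \cite[Theorem 4.1]{Koj} has argument $z_2$, as in the proof given there.

\medskip
Insert $\rho_l=l$ $(l\leq M)$ and $\rho_l=2M-l$ $(l\geq M)$ in our definitions. Then (\ref{Psi}) is Kojima's
$\Psi^i_\pm$. By (\ref{bb}), our terms $E_i^l$, $F_i^l$ $(l<i)$, $G_i^m$ $(m>i+1)$, $T_i^m$ correspond to his
$E_{i,l}$, $F^1_{i,l}$, $F^3_{i,m}$, $S_{i,m}$ as follows.\\
$\bullet$~If our $y$ lies in an even box and has type $t$, he has a pair $V^\pm$, and our term is $t(V^--V^+)/(q-q^{-1})$.\\
$\bullet$~If our $y$ lies in an odd box and has argument $q^dz$, he has a single operator $V$, and our term is $q^dzV$.
For $T_i^m$ with $i<M$ it is $-q^dzV$, because there $y$ is printed before $x$.\\
$\bullet$~For the two terms with a diagonal $y$ we have $F^{2,-}_{i,i}=(q^{-\nu_i}-q^{\nu_i})F_i^i$ and
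$F^{2,+}_{i,i}=(q^{-\nu_{i+1}}-q^{\nu_{i+1}})G_i^{i+1}$.

\medskip
Given his parameters $c_{i,l}$, put $\hat c_{i,l}=q^{1-l}c_{i,l}$ for $l\leq M\leq i$, and $\hat c_{i,l}=-\nu_lc_{i,l}$ otherwise.
Define the $\tau$'s by $\tau_{l,i}/\tau_{l,i+1}=\hat c_{i,l}$, and put $\mu_{i,m}=\tau_{i,m}/\tau_{i+1,m}$.
His constants become $d^2_{i,i}=-1/\hat c_{i,i}$ and
\[
\begin{array}{c|ccc}
& d^1_{i,l} & d^3_{i,m} & e_{i,m}\\ \hline
y\text{ in an even box} & -1/\hat c_{i,l} & -\mu_{i,m} & -\nu_m/\mu_{i,m}\\
y\text{ in an odd box} & -q^{-k-\rho_l}/\hat c_{i,l} & -q^{k+\rho_{m-1}}\mu_{i,m} & \mp q^{g-\rho_m}/\mu_{i,m}
\end{array}
\]
where the last sign is $-$ for $i<M$ and $+$ for $i=M$. With these substitutions his $X^{\pm,i}(z)$ and $S_i(z)$ are
exactly those of Sections \ref{S3} and \ref{S4}.

\begin{thebibliography}{99}
\bibitem{JM} M.~Jimbo and T.~Miwa, {\it Algebraic Analysis of Solvable Lattice Models}, CBMS Regional Conference Series {\bf 85}, AMS, 1995.
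\bibitem{Koj} T.~Kojima, A bosonization of $U_q(\widehat{sl}(M|N))$, Commun. Math. Phys. {\bf 355} (2017) 603--644; arXiv:1701.03645.
\bibitem{FJ} I.~B.~Frenkel and N.~Jing, Proc. Natl. Acad. Sci. USA {\bf 85} (1988) 9373--9377.
\bibitem{KSU} K.~Kimura, J.~Shiraishi and J.~Uchiyama, Commun. Math. Phys. {\bf 188} (1997) 367--378.
\bibitem{W} M.~Wakimoto, Commun. Math. Phys. {\bf 104} (1986) 605--609.
\bibitem{FF} B.~L.~Feigin and E.~V.~Frenkel, Commun. Math. Phys. {\bf 128} (1990) 161--189.
\bibitem{M} A.~Matsuo, Commun. Math. Phys. {\bf 160} (1994) 33--48.
\bibitem{S} J.~Shiraishi, Phys. Lett. {\bf A171} (1992) 243--248.
\bibitem{AOS1} H.~Awata, S.~Odake and J.~Shiraishi, Free boson realization of $U_q(\widehat{sl}_N)$, Commun. Math. Phys. {\bf 162} (1994) 61--83.
\bibitem{AOS2} H.~Awata, S.~Odake and J.~Shiraishi, Lett. Math. Phys. {\bf 42} (1997) 271--279.
\bibitem{ZG} Y.-Z.~Zhang and M.~D.~Gould, J. Math. Phys. {\bf 41} (2000); arXiv:math/9911058.
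\bibitem{K1} T.~Kojima, J. Math. Phys. {\bf 53} (2012) 013515.
\bibitem{K2} T.~Kojima, J. Math. Phys. {\bf 53} (2012) 083503.
\bibitem{FR} E.~Frenkel and N.~Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras, arXiv:math/9810055.
\bibitem{FJM2} B.~Feigin, M.~Jimbo and E.~Mukhin, Combinatorics of vertex operators and deformed $W$-algebra of type $D(2,1;\alpha)$, arXiv:2103.15247.
\bibitem{FJM3} B.~Feigin, M.~Jimbo and E.~Mukhin, Extensions of deformed $W$-algebras via $qq$-characters, arXiv:2212.01649.
\bibitem{FJM1} B.~Feigin, M.~Jimbo and E.~Mukhin, The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting, arXiv:1801.08433.
\bibitem{E} B.~Enriquez, On correlation functions of Drinfeld currents and shuffle algebras, arXiv:math/9809036.
\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, Branching rules for quantum toroidal $\mathfrak{gl}_n$, arXiv:1309.2147.
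\bibitem{T} A.~Tsymbaliuk, PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms, arXiv:1808.09536.
\bibitem{NT} A.~Negu\c{t} and A.~Tsymbaliuk, Scary wheels (and super shrubs), arXiv:2609.00726.
\bibitem{Y} H.~Yamane, Publ. Res. Inst. Math. Sci. {\bf 35} (1999) 321--390.
\end{thebibliography}

\end{document}
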